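\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calC}{\mathcal C}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divisor}{\operatorname{div}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The fifth dynatomic polynomial]{Irreducibility of the Fifth Dynatomic Polynomial\\ and $5$-Cycles over Fields of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn, Poonen and Schaefer proved that the polynomial $\Phi_5(z,c)$ of degree $30$, whose roots are the points of period $5$ of $z^2+c$, has no rational root when $c\in\Q$. We prove that it is irreducible over $\Q$ for every rational $c$ other than $-2$, $-16/9$, $-64/9$ and $-4/3$. The proof combines a Mordell--Weil sieve on the curve of $5$-cycles with a descent on a twisted Fermat quotient over $\Q(\zeta_5)$. We also consider irrational $c$. Assuming that the Tate--Shafarevich group of one abelian surface has no $5$-torsion, we show that no quadratic polynomial over a quadratic or cubic field has a $5$-cycle in that field. There is an example over a quartic field.
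\end{abstract}

\maketitle

\section{Introduction}

A quadratic polynomial over a number field is linearly conjugate over that field to some $g(z)=z^2+c$. Its points of exact period $5$ are roots of
$$\Phi_5(z,c)=\frac{g^{\circ5}(z)-z}{g(z)-z}\in\Z[z,c].$$
Flynn, Poonen and Schaefer \cite{FPS} conjectured that a quadratic polynomial over $\Q$ has no rational point of exact period $N\ge4$, and proved this for $N=5$. The case $N=4$ is due to Morton \cite{Mo}. Stoll \cite{St} treated $N=6$ under the Birch and Swinnerton-Dyer conjecture.

More has since been learned about period $5$. Krumm \cite{K2} showed that the Galois group of $\Phi_5(z,c)$ is as large as possible for all but finitely many $c\in\Q$. His proof uses Faltings' theorem and does not determine the exceptions. The best result valid for every $c\in\Q$ is due to Panraksa \cite{Pa}, who settled a conjecture of Wang and Zhang \cite{WZ}. He proved that $\Phi_5(z,c)$ has no factor of degree less than $5$, and that its only quintic factors are the three found in \cite{FPS}. We determine the factors of all degrees.

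\begin{thm}\label{main}
Let $c\in\Q$. Then $\Phi_5(z,c)$ is irreducible over $\Q$, except in the following cases.
$$\begin{array}{c||c|c|c|c}
c&-2&-16/9&-64/9&-4/3\\ \hline
\text{degrees of the irreducible factors}&5,10,15&5,25&5,25&10,20
\end{array}$$
\end{thm}

Thus a point of exact period $5$ of a quadratic polynomial over $\Q$ always has degree divisible by $5$, and outside four conjugacy classes it has degree $30$. The four values of $c$ already appear in \cite{FPS}. What is new is that there are no others.

It is natural to let $c$ be irrational too. The curve $\Phi_5(z,c)=0$ has finitely many quadratic points \cite{DK} and finitely many cubic points \cite{DG}. There is no $5$-cycle over $\Q(i)$ or $\Q(\sqrt{-3})$ \cite{Do}, but whether there is one over some quadratic field is open; see \cite{DFK,Pa}. Let $J$ be the Jacobian of the genus $2$ curve
\begin{equation}\label{curve}
\calC:\quad y^2=x^6+8x^5+22x^4+22x^3+5x^2+6x+1 .
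\end{equation}

\begin{thm}\label{second}
Assume that $\Sha(J/\Q)[5]=0$. If $[K:\Q]\le3$, then no quadratic polynomial in $K[z]$ has a point of exact period $5$ in $K$.
\end{thm}

The bound $3$ is sharp, by an example in Section~\ref{small}. We have not been able to remove the hypothesis from Theorem~\ref{second}, and we prove nothing about periods $N\ge6$. Theorem~\ref{main} is unconditional.

There are two ways in which $\Phi_5(z,c)$ can be reducible. First, the Galois group may act intransitively on the six cycles. We find all such $c$ in Sections~\ref{sieve} and~\ref{chab}. Krumm \cite{K1} proposed using the rank of $J$ for problems of this kind. The choice of the primes $5$ and $23$ and the treatment of the cusps come from \cite{Pa}. That paper restricts $c$ modulo $p$ by using periodic points of small degree, which are not available to us, so we sieve all pairs and triples of cycles. Second, $\Phi_5(z,c)$ may be a product of five sextics, each vanishing at one point of each cycle. The group $J(\Q)$ says nothing about this case. In Sections~\ref{sextic} and~\ref{fermat} we exclude it using the fixed points of $g$ and a quotient of a Fermat quintic. Sections~\ref{rank} and~\ref{small} prove Theorem~\ref{second}.

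\section{The curve of $5$-cycles}\label{curves}

The affine curve $\Phi_5=0$ is smooth \cite{Bo}. Its smooth completion $X=C_1(5)$ has an automorphism $\sigma:(z,c)\mapsto(z^2+c,c)$ of order $5$, with quotient map $\pi:X\to\calC$. At a fixed point $\alpha$ of $g$, the chain rule gives
\begin{equation}\label{fixed}
\Phi_5(\alpha,c)=1+\mu+\mu^2+\mu^3+\mu^4,\qquad \mu=2\alpha .
\end{equation}
Hence $\pi$ is ramified only at the closed point $(z,c)=(\zeta/2,\ \zeta/2-\zeta^2/4)$, where $\zeta$ is a primitive fifth root of unity.

Put $\gamma=4c$. By \cite[\S4]{FPS}, we have $\gamma=(A+By)/(2x^2(x+3)^2)$ on $\calC$, where
$$A=-x^6-10x^5-46x^4-104x^3-95x^2-24x-9,\qquad B=x^3+6x^2+3x-9 .$$
The $x$-coordinates of the fiber over $\gamma$ are the roots of the sextic
$$S_\gamma(x)=x^2(x+3)^2\gamma^2-A\gamma+8x^6+74x^5+271x^4+452x^3+325x^2+110x+64 .$$
The main results of \cite{FPS} are that $J(\Q)\cong\Z$ and that $\calC(\Q)$ consists of the following six points. (With the formula above, the pole is at $\infty^-$. The two points at infinity are interchanged in Table 2 of the arXiv version of \cite{FPS}.)
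$$\begin{array}{c||c|c|c|c|c|c}
&Q_1&Q_2&Q_3&P_1&P_2&P_3\\ \hline
\text{point}&\infty^-&(0,1)&(-3,-1)&\infty^+&(0,-1)&(-3,1)\\
c&\infty&\infty&\infty&-2&-16/9&-64/9\\
\text{index}&0&-3&-5&1&4&6
\end{array}$$
Here $D=[\infty^+-\infty^-]$, and we say that a divisor $E$ has {\em index} $n$ if $[E-(\deg E)Q_1]=nD$. The last row is read from the table of multiples of $D$ in \cite[\S8]{FPS}. Canonical divisors have index $1$. For $n\ne1$ we write $G_n$ for the effective divisor of degree $2$ and index $n$.

The polar divisor of $\gamma$ is $F=2(Q_1+Q_2+Q_3)$, so every fiber has index $-16$. We call the poles of $\gamma$, on $\calC$ or on $X$, {\em cusps}. At the $Q_i$ we have $\gamma=-t^{-2}+\cdots$, with $t=1/x$, $x$, $x+3$ respectively. So $\gamma$ extends to a finite morphism on the model \eqref{curve} over $\Z[1/2]$. Finally,
\begin{equation}\label{factor}
\begin{aligned}
S_{-8}&=-(3x^2+12x+1)(2x^3+3x^2-14x+8),\\
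9S_{-16/3}&=(3x^2+3x+8)(8x^4+54x^3+87x^2-27x+18).
\end{aligned}
\end{equation}
By the same table of multiples, the quadratic factors correspond to $G_{-7}$ and $G_{-9}$.

\begin{prop}\label{subfibers}
Let $E$ be an effective divisor over $\Q$ of degree $2$ or $3$, contained in the fiber of $\gamma$ over $\gamma_0\in\Q$. Then $E$ is $G_{-7}$, $G_{-9}$, $P_1+G_{-7}$, or the complement of $P_1+G_{-7}$ in its fiber. In particular $\gamma_0$ is $-8$ or $-16/3$.
\end{prop}

The proof takes up the next two sections. We will often use two standard properties of the $p$-adic abelian integral of a regular differential. It is a homomorphism on the Jacobian, and on an open disc in the curve it is computed by termwise integration (see \cite[\S3]{KRZ}).

\section{A sieve at $5$ and $23$}\label{sieve}

We use a Mordell--Weil sieve; see \cite{BS} for the method. We have $\#J(\F_5)=41$ \cite[\S7]{FPS}. We also have $\#J(\F_{23})=492$, and $D$ has order $82$ modulo $23$ \cite[Table 2]{Pa}. The class $D$ is not divisible in $J(\Q)$ by $2$ or $3$ \cite[\S\S5--8]{FPS}. Nor is it divisible by $41$, since it is nonzero modulo $5$. So $D$ generates $J(\Q)/492J(\Q)$. For $E$ as in Proposition~\ref{subfibers}, there is therefore one integer $n$ that is the index of $E$ both modulo $5$ and modulo $23$.

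\begin{lemma}\label{five}
If $\deg E=2$, then $n$ is congruent modulo $41$ to one of
$$0,\ -3,\ -5,\ -6,\ -7,\ -8,\ -9,\ -10,\ 15 .$$
If $\deg E=3$, then, after replacing $E$ by its complement in the fiber if necessary, $n$ is congruent modulo $82$ to one of
$$6,\ 9,\ 12,\ 13,\ 16,\ 19,\ 31,\ 36,\ 38,\ -3,\ -5,\ -6,\ -8,\ 33 .$$
\end{lemma}

\begin{proof}
The reduction of $E$ is an $\F_5$-rational part of a fiber. Table~\ref{t5} lists the possibilities. For $\gamma=2,3$ the indices follow from \eqref{factor} and the fact that the Weierstrass point $(1,0)$ has index $21$. For $\gamma=0,4$ we use that a curve $y=(\text{cubic in }x)$ cuts out a divisor of index $3$. The curve $y=x^3-x$ cuts out the first cubic point over $\gamma=0$, together with $P_1+P_3+(1,0)$. The curve $y=x^3+1$ cuts out the quadratic point over $\gamma=4$, together with $P_1+Q_2+2Q_3$.

The indices of complementary triples have sum $-16$ modulo $82$. Lifting the last column of the table subject to this condition gives the second list.
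\end{proof}

\begin{table}[ht]
{\footnotesize
$$\begin{array}{c||c|c|c}
\gamma&\text{irreducible factors of }S_\gamma&\deg E=2&\deg E=3\\ \hline\hline
0&(x^3+x^2+1)(x^3+2x^2+3)&&\{16,9\}\\
1&(x+3)(x^5+3x^4+3x^3+4x^2+4x+4)&&\\
2&(x^2+4x+2)(x^3+4x^2+3x+4)&-7&\{-6,-10\}\\
3&(x+4)(x^2+x+1)(x^3+4x^2+3x+4)&-9&\{12,13\}\\
4&x(x^2+3x+3)(x^3+4x^2+3x+1)&15&\{19,6\}\\ \hline
\infty&&0,-3,-5,&\{-3,-13\},\{-5,-11\},\\
&&-6,-8,-10&\{-6,-10\},\{-8,-8\}
\end{array}$$}
\caption{Fibers modulo $5$, and indices modulo $41$ of their parts.}\label{t5}
\end{table}

For the rest of this section we work over $\F_{23}$. A class of degree $3$ is a pencil, and we need to decide whether one of its members lies in a fiber. The space $L(F)$ has the basis $1,\gamma,g_1,g_2,g_3$, where
$$g_1=\frac{y+1}{x}-x^2-4x,\quad g_2=\frac{y-1}{x+3}-x^2-x+6,\quad g_3=\frac{y+1+3x}{x^2}-x .$$
Let $E'$ be an effective divisor of degree $3$ that lies in no fiber. Then $L(F-E')$ is $2$-dimensional and meets $\langle1,\gamma\rangle$ trivially. Its image in $L(F)/\langle1,\gamma\rangle$ is therefore a plane $\{\sum k_ig_i:\sum W_ik_i=0\}$. This defines a nonzero vector $W=W(E')$, up to a scalar.

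\begin{lemma}\label{pencil}
Consider a base point free pencil of degree $3$. Suppose that the vectors $W(E')$ of those members that lie in no fiber span a space of dimension $r\ge1$. Then at most $3-r$ members lie in fibers.
\end{lemma}

\begin{proof}
Let $h$ be a function defining the pencil. Suppose that the members $h=m_j$ lie in the fibers $\gamma=\gamma_j$. We may extend the ground field and choose $h$ to be finite on all the members in question. Put $u_j=(\gamma-\gamma_j)/(h-m_j)\in L(F)$, reading $\gamma-\infty$ as $1$. If $E'$ is another member $h=m$, then
$$u_j-(\gamma-\gamma_j)/(m-m_j)\in L(F-E').$$
So the class of $u_j$ is orthogonal to every $W(E')$.

It remains to see that these classes are independent. Since $r\ge1$, the function $\gamma$ is not a rational function of $h$. In a relation $\sum k_ju_j=l+l'\gamma$ we may therefore compare the coefficients of $1$ and $\gamma$. These are rational functions of $h$, and their poles at the $m_j$ show that all $k_j=0$.
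\end{proof}

The group law shows that $M=(-2,4)\in\calC(\F_{23})$ has index $32$, and gives the divisors in Table~\ref{tG}.

\begin{table}[ht]
{\footnotesize
$$\begin{array}{c||c|c||c|c|c|c}
n&u(x)&y&\gamma&g_1&g_2&g_3\\ \hline\hline
-26&x^2+2x+19&6x+16&x+16&8x+22&21x+11&12x+13\\
-13&x^2+9x+7&9x+18&19x+15&22x+8&5x+4&5x+2\\
9&x^2+4x+8&11x+1&10x+9&17x+18&5x+4&6x+22\\
11&x^2+x+18&11x+9&19x+2&22x+8&2x+8&16x+19\\
13&x^2+6x+22&2x+9&11x+1&12x+15&19x+3&18x+9\\
15&x^2+9x+7&14x+5&13x+20&14x+10&15x&8x+21\\
16&x^2+8x+9&x+17&12x+13&2x+17&13x&8x+1\\
31&x^2+7x+4&20x+6&3x+1&7x+6&2x+14&15x+1\\
34&x^2+9x+6&4x+14&21x+15&14x+22&10x+5&15x+15\\
35&x^2+19x+12&15x+20&8x+1&19x+11&16x+1&18x+20\\
41&x^2+20x+17&17x+14&x+18&7x+15&3x+21&3x+2
\end{array}$$}
\caption{The divisors $G_n$ modulo $23$. The $x$-coordinates are the roots of $u$, and the other functions are given modulo $u$.}\label{tG}
\end{table}

To compute $W(E')$, embed $\calC$ in $4$-space by $(\gamma,g_1,g_2,g_3)$. Then $(0,W)$ is the direction along which $\gamma$ is constant in the plane spanned by $E'$. Besides Table~\ref{tG}, we use $M=(22,13,7,19)$ and the following data.
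{\small
$$\begin{array}{c||c|c|c}
i&1&2&3\\ \hline
P_i&(15,3,6,4)&(21,20,13,2)&(15,10,11,15)\\
\text{tangent at }P_i&(1,0,15,1)&(1,4,1,13)&(1,18,16,1)\\
\text{direction of }Q_i\text{ at infinity}&(1,2,2,0)&(1,0,0,21)&(1,0,0,0)
\end{array}$$}%
For example, the line spanned by $G_9$ has direction $(10,17,5,6)=10\,(1,4,12,19)$, so $W(Q_1+G_9)=(2,10,19)$. The results are in Table~\ref{tW}.

\begin{table}[ht]
{\footnotesize
$$\begin{array}{c||ll|ll|ll|c}
n&E'&W&E'&W&E'&W&\det\\ \hline\hline
6&2P_1{+}P_2&22,13,14&Q_2{+}G_9&4,12,21&Q_3{+}G_{11}&6,11,19&8\\
9&P_1{+}2P_2&5,19,21&Q_1{+}G_9&2,10,19&Q_2{+}2P_3&18,16,3&20\\
12&Q_1{+}2P_3&16,14,1&Q_2{+}G_{15}&17,10,15&P_1{+}G_{11}&9,16,14&15\\
13&P_1{+}2P_3&16,18,12&Q_1{+}G_{13}&20,6,10&Q_2{+}G_{16}&4,3,18&14\\
16&P_2{+}2P_3&1,8,7&Q_1{+}G_{16}&2,1,16&P_1{+}G_{15}&9,10,2&4\\
19&P_2{+}G_{15}&16,3,14&P_3{+}G_{13}&9,11,4&M{+}G_{-13}&9,6,20&4\\
31&Q_3{+}P_2{+}M&16,17,17&Q_1{+}G_{31}&8,14,5&Q_2{+}G_{34}&16,18,6&8\\
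36&Q_1{+}P_2{+}M&14,15,17&Q_3{+}G_{41}&7,3,3&P_1{+}G_{35}&22,0,10&20\\
38&Q_1{+}P_3{+}M&5,4,17&Q_2{+}G_{41}&7,3,5&P_2{+}G_{34}&17,15,9&7\\ \hline
-3&Q_3{+}2P_1&0,15,1&P_2{+}G_{-7}&0,1,0&&&\\
-5&P_1{+}2Q_2&1,0,1&P_2{+}G_{-9}&0,0,1&&&\\
-6&P_2{+}2Q_3&0,1,0&&&&&
\end{array}$$}
\caption{Members of the pencil of index $n$ modulo $23$.}\label{tW}
\end{table}

\begin{lemma}\label{sieved}
Either $\gamma_0\equiv\infty\pmod{23}$, or $E$ is congruent modulo $23$ to one of the four divisors in Proposition~\ref{subfibers}.
\end{lemma}

\begin{proof}
Let $\deg E=2$, so that $E$ reduces to $G_n$. The indices $0,-3,-5,-6,-8,-10$ give sums of cusps, and $-7,-9$ are allowed. By Lemma~\ref{five}, we must exclude
$$n\equiv15,\,-26,\,31,\,34,\,35,\,41\quad\text{and}\quad n\equiv32,\,33,\,36,\,38\pmod{82}.$$
On the first six divisors $\gamma$ is not constant, by Table~\ref{tG}. The other four are $M+Q_1$ and the $M+P_i$, and $\gamma$ is not constant on these either.

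Let $\deg E=3$. The pencils in Table~\ref{tW} have no base point, since their first members contain no canonical divisor. Lemma~\ref{pencil} excludes the first nine rows. For $n=-3,-5,-6$ it shows that the only members lying in fibers are $2Q_1+Q_2$, $2Q_1+Q_3$, $Q_1+2Q_2$ and $P_1+G_{-7}$.

If $n=33$, then $E$ and its complement both have index $33$. This pencil has the base point $M$, so the fiber contains $2M$. But $-2$ is a simple root of $S_{22}$. Finally, suppose that $n=-8$ and $\gamma_0\not\equiv\infty$. Then $\gamma-\gamma_0$ is a product of two elements of $L(Q_1+Q_2+Q_3)$, so every member of the pencil lies in a fiber. This fails for $P_1+G_{-9}$.
\end{proof}

\section{Chabauty's method at $23$}\label{chab}

\begin{proof}[Proof of Proposition~\ref{subfibers}]
Let $\log:J(\Q_{23})\to\Q_{23}^2$ be integration against $(1,x)\,dx/y$. By \cite[(4)]{Pa},
$$\log(82D)\equiv23\,(18,22)\pmod{23^2}.$$
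Since $J(\Q)$ has rank $1$, its logarithms are killed by a linear form $\ell$ over $\Z_{23}$ with $\ell(a,b)\equiv a-5b\pmod{23}$. We will use the fact that a series $\sum_{j\ge1}a_jt^j/j$, with all $a_j\in\Z_{23}$ and $a_1$ a unit, vanishes on $23\Z_{23}$ only at $0$.

Suppose first that $\gamma_0\equiv\infty$. Here we follow \cite[\S4]{Pa}. On the residue disc of each $Q_i$ there is an integral parameter $q$ with $q^2=-1/\gamma$. In terms of the parameters $t$ of Section~\ref{curves}, it begins $t-2t^2$, $t-t^2$, $t+6t^2$ respectively. The integrals from $Q_1,Q_2,Q_3$ then begin
$$(0,1)q+(1,0)\tfrac{q^2}2,\qquad(1,0)q+(-1,1)\tfrac{q^2}2,\qquad(-1,3)q+(0,-1)\tfrac{q^2}2 .$$
Modulo $23$, the form $\ell$ takes the values $-5,1,7$ on the vectors multiplying $q$, and $1,-6,5$ on those multiplying $q^2/2$. The fiber consists of the points with parameters $\pm q_0$ in each disc, where $q_0^2=-1/\gamma_0$. The sum of the integrals over the points of $E$ is killed by $\ell$.

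If some disc contains exactly one point of $E$, then $q_0\in23\Z_{23}$. It is a zero of a series as above, in which $a_1$ is congruent to a signed sum of one, two or three of $5,1,7$. All these sums are units. Otherwise $E$ is a pair in one disc, and $q_0^2$ is a zero of such a series with $a_1\equiv1$, $-6$ or $5$. In both cases $q_0=0$, which is impossible.

By Lemma~\ref{sieved}, $E$ is therefore congruent to one of the four listed divisors $E_1$, lying over $\gamma_1\in\{-8,-16/3\}$. Passing to complements, we may assume that $E_1$ is given by a quadratic or cubic factor in \eqref{factor}. The roots of that factor are simple roots of $S_{\gamma_1}$ modulo $23$, so $\gamma-\gamma_1$ is an integral parameter at the points of $E_1$. Since $\partial S/\partial\gamma=By$ on $\calC$, we have $dx/y=-B\,d\gamma/(\partial S/\partial x)$. Hence
$$\log[E-E_1]=\sum_{j\ge1}\mathbf a_j(\gamma_0-\gamma_1)^j/j,\qquad\mathbf a_j\in\Z_{23}^2,$$
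where $\mathbf a_1$ is the sum of the residues of $-(1,x)B/S_{\gamma_1}$ at the roots of the factor. For $G_{-7}$, the cubic factor and $G_{-9}$, this gives $(0,-\frac13)$, $(0,\frac12)$ and $\frac9{238}(4,-3)$. In each case $\ell(\mathbf a_1)$ is a unit. So $\gamma_0=\gamma_1$ and $E=E_1$.
\end{proof}

\section{Sextic factors and the number field $\Q(\zeta)$}\label{sextic}

Let $k=\Q(\zeta)$, $\lambda=1-\zeta$, $\theta_j=(1-\zeta^j)^2$ and $\theta=\theta_1$. The field $k$ has class number $1$. Its units are generated by $-\zeta$ and $1+\zeta$, and each is a power of $\zeta$ times a real unit. By Kummer's lemma \cite[Theorem 5.36]{Wa}, a unit congruent modulo $5$ to a rational integer is a fifth power.

\begin{lemma}\label{kummer}
Suppose that all valuations of $\xi\in k^*$ are divisible by $5$. Suppose also that
$$\xi\in(a_0+a_1\theta+a_2\theta^2+\cdots)\,k_\lambda^{*5},$$
with $a_i\in\Z_5$ and $a_0$ a unit. Then $5\mid a_1$ and $\xi\in k^{*5}$.
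\end{lemma}

\begin{proof}
We may assume $\xi=\zeta^i\epsilon$, with $\epsilon$ a real unit. The fifth power of a unit of $k_\lambda$ is congruent modulo $\lambda^4$ to a rational integer. So $\zeta^i\epsilon\equiv m(a_0+a_1\theta)$ with $m\in\Z$ prime to $5$, and
$$(\zeta^i-\zeta^{-i})\epsilon\equiv ma_1(\theta_1-\theta_4)\pmod{\lambda^4}.$$
The left side is zero or has valuation $1$, while $\ord_\lambda(\theta_1-\theta_4)=3$. Hence $\zeta^i=1$ and $5\mid a_1$. Kummer's lemma now applies to $\epsilon$.
\end{proof}

The next proof starts from the usual construction of dynamical units \cite{MS}.

\begin{prop}\label{power}
Let $c\in\Q$, and write $1-4c=a/b$ in lowest terms. Suppose that $\Phi_5(z,c)=m_0(z)\cdots m_4(z)$, where the $m_i\in\Q[z]$ are monic and $g^{\circ i}$ carries the roots of $m_0$ bijectively to those of $m_i$. Then $5\mid b$ and $a-b\theta\in k^{*5}$.
\end{prop}

\begin{proof}
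The element $a-b\theta$ is prime to $2b$. Let $v$ be a valuation of $\overline\Q$ over a prime $p\nmid2b$, and let $\alpha$ be a fixed point of $g$. All periodic points $z$ are $v$-integral, and $\alpha-g(z)=(\alpha-z)(\alpha+z)$. So $v(\alpha-z)$ does not decrease along a cycle, and is therefore constant on it. With $\mu=2\alpha=1\pm\sqrt{a/b}$, equation \eqref{fixed} gives
\begin{equation}\label{div5}
\sum_{j=1}^4v(\mu-\zeta^j)=5\,v(m_0(\alpha)).
\end{equation}
If $p\ne5$, at most one term on the left is nonzero, so $v(\mu-\zeta)\in5\,v(k(\alpha)^*)$. The product of the two values of $\mu-\zeta$ is $\theta-a/b$, and $[k(\alpha):k]\le2$. Hence $v(a-b\theta)\in5\,v(k^*)$.

If $p=5$ and $5\mid a$, the left side of \eqref{div5} equals $v(5)$. This is impossible, because $m_0(\alpha)$ has degree at most $2$ over $\Q$. Thus $5\nmid a$, and Lemma~\ref{kummer} applies.
\end{proof}

\section{A descent on a twisted Fermat quotient}\label{fermat}

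Descent and Chabauty's method on quotients of Fermat curves were combined by McCallum \cite{Mc}. We need a twist over $k$. Put
$$t_0=\frac{\theta_4-\theta_2}{\theta_4-\theta_1}=\frac{\zeta^4(1+\zeta)(2+\zeta^2)}{1-\zeta},\qquad\text{so that}\qquad1-t_0=\frac{\zeta^3(2+\zeta)}{1-\zeta^2}.$$
The elements $2+\zeta$ and $2+\zeta^2$ generate distinct primes of norm $11$. Let $\kappa=t_0(1-t_0)$, and let $H$ be the genus $2$ curve
$$H:\quad t(1-t)=\kappa u^5 .$$
The ring $\Z[\zeta]$ acts on its Jacobian $J_H$, with $\zeta$ acting by $u\mapsto\zeta^{-2}u$.

The element $r=t_0^{-1}(1-t_0^{-1})^{-1/2}$ is a uniformizer of $k_\lambda$, and $r^2=-1/\kappa$. The formulas
\begin{equation}\label{disc}
u=s^{-2},\qquad2t-1=\frac2{rs^5}\Bigl(1+\frac{r^2s^{10}}4\Bigr)^{1/2}
\end{equation}
parametrize an open disc in $H$ of radius greater than $1$. Its center is the point $\infty$, and $s=1$ gives $(t,u)=(t_0,1)$.

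\begin{prop}\label{rankH}
The $\Z[\zeta]$-module $J_H(k)$ has rank $1$.
\end{prop}

\begin{proof}
We have $\divisor t=5((0,0)-\infty)$, and $[(0,0)-\infty]$ generates $J_H[\lambda]$. So for each field $K\supseteq k$, evaluating $t$ on divisors of degree $0$ gives an injection $J_H(K)/\lambda J_H(K)\to K^*/K^{*5}$ \cite{Sc}. Call its image $I(K)$. Using the base point $(1,0)$, we see that $I(K)$ contains $t$ and $1-t$ for every affine $K$-point with $u\ne0$. Comparing Haar measures gives $\#I(k_{\mathfrak p})=5$ for $\mathfrak p\nmid5$, and $\#I(k_\lambda)=5^3$.

Over a prime not dividing $\lambda(2+\zeta)(2+\zeta^2)$, the equation of $H$ forces the valuation of $t$ to be divisible by $5$. So $I(k)$ lies in the $\F_5$-space with basis
$$\zeta,\quad1+\zeta,\quad\xi=\frac{\zeta^2(1-\zeta)}{1+\zeta},\quad t_0,\quad1-t_0 .$$
It contains the last two. Suppose that it contains $\zeta^i(1+\zeta)^j\xi^e$. At the two primes over $11$ the local image is generated by the uniformizer $\kappa$, so this element is $\pm1$ modulo both. The residues of $(\zeta,1+\zeta,\xi)$ are $(-2,-1,-1)$ and $(3,4,1)$. Hence $i\equiv j\equiv0\pmod5$.

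It remains to show that $\xi\notin I(k_\lambda)$. Call $\ord_\lambda(\epsilon^4-1)$ the {\em level} of a unit $\epsilon$. A level less than $4$ is unchanged on multiplying by a fifth power. Since $\ord_\lambda t_0=-1$, the classes of units in $I(k_\lambda)$ form a group of order $25$. It contains $\epsilon_s=(t-1)/t$ for the points \eqref{disc} with $s=1,2$, and
$$\epsilon_s=\Bigl(\sqrt{1+r^2s^{10}/4}-rs^5/2\Bigr)^2 .$$
Thus $\epsilon_1\equiv1-r\pmod{\lambda^2}$ and $\epsilon_2/\epsilon_1^2\equiv1+r^3/4\pmod{\lambda^4}$. These two elements generate the group, so its nontrivial elements all have level $1$ or $3$. But
$$\xi t_0=\zeta(2+\zeta^2)=3-5\lambda+3\lambda^2-\lambda^3$$
has level $2$. Therefore $\#I(k)=25$. As $\#J_H(k)[\lambda]=5$, the rank is $1$.
\end{proof}

\begin{lemma}\label{order}
If the point \eqref{disc} with parameter $s\equiv1\pmod\lambda$ is $k$-rational and $s\ne1$, then $\ord_\lambda(s-1)\equiv1\pmod4$.
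\end{lemma}

\begin{proof}
Up to the factor $-r$, the integrals of $u\,du/(2t-1)$ and $du/(2t-1)$ from $\infty$ are
$$L_j(s)=\sum_{n\ge0}\binom{-1/2}{n}\Bigl(\frac{r^2}4\Bigr)^n\frac{s^{10n+j}}{10n+j},\qquad j=1,3 .$$
These series have integral coefficients, with $L_j(1)\equiv1/j$ and $L_j'(1)\equiv1\pmod\lambda$. In particular $[(t_0,1)-\infty]$ has infinite order. An endomorphism $\beta\in\Z[\zeta]$ multiplies the $j$th integral by $\tau_j(\beta)$, where $\tau_j(\zeta)=\zeta^j$. By Proposition~\ref{rankH}, there is thus a $\beta\in k$ with
$$L_j(s)-L_j(1)=\tau_j(\beta)L_j(1),\qquad j=1,3 .$$
Hence $\beta/(s-1)\equiv1$ and $\tau_3(\beta)/(s-1)\equiv3\pmod\lambda$. On the other hand $\tau_3(\beta)/\beta\equiv3^{\ord_\lambda\beta}\pmod\lambda$, and $3$ has order $4$ modulo $5$.
\end{proof}

\begin{prop}\label{nosextic}
No $c\in\Q$ satisfies the hypothesis of Proposition~\ref{power}.
\end{prop}

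\begin{proof}
Otherwise $m=\ord_5b\ge1$, and
$$w=\frac{(a-b\theta_1)(a-b\theta_4)}{(a-b\theta_2)^2}$$
is a fifth power in $k$. Since $\theta_1+\theta_4-2\theta_2$ has valuation $2$, we have $\ord_\lambda(w-1)=4m+2$. So $w=s^{-10}$ for some $s\in k_\lambda$ with $\ord_\lambda(s-1)=4m-2$.

Consider the point \eqref{disc} with this parameter. Its coordinate $u$ is a fifth root of $w$, so it lies in $k$. Its coordinate $t$ also lies in $k$, because the roots of $t(1-t)=\kappa w$ are
$$t_0\,\frac{a-b\theta_1}{a-b\theta_2}\qquad\text{and}\qquad(1-t_0)\,\frac{a-b\theta_4}{a-b\theta_2}.$$
This contradicts Lemma~\ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $c$ is not one of the four values. By Proposition~\ref{subfibers} and the list of rational points, the fiber of $\calC$ over $c$ is a single closed point of degree $6$, and $\pi$ is unramified over it. So $\Phi_5(z,c)$ has $30$ distinct roots, forming six cycles that are permuted transitively by the Galois group. The stabilizer of a cycle acts on it by rotations. If it acted trivially, the five Galois orbits of roots would give a factorization excluded by Proposition~\ref{nosextic}. So it acts transitively, and $\Phi_5(z,c)$ is irreducible.

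Over $c=-2,-16/9,-64/9,-4/3$, Proposition~\ref{subfibers} and \eqref{factor} show that the fiber is reduced, with closed points of degrees $(1,2,3)$, $(1,5)$, $(1,5)$, $(2,4)$. In each case $g(z)\equiv z^2\pmod2$, and the roots of $\Phi_5(z,c)$ are distinct modulo a prime over $2$. A Frobenius element at $2$ therefore acts on the roots as $g$ does. Each cycle then lies in one Galois orbit, so the degrees of the factors are five times those just listed.
\end{proof}

\section{The rank of the Jacobian of $C_1(5)$}\label{rank}

Let $J_X$ be the Jacobian of $X$, which has dimension $14$, and let $G=\langle\sigma\rangle$.

\begin{prop}\label{cyclic}
If $\Sha(J/\Q)[5]=0$, then $J_X(\Q)\otimes\Q$ is a cyclic $\Q[G]$-module. In particular $J_X(\Q)$ has rank at most $5$.
\end{prop}

\begin{proof}
Let $\tilde R$ be the ramification point of $\pi$, and let $R=\pi(\tilde R)$. Both have residue field $k$, and $1-\gamma$ takes the value $\theta$ at $R$. Let $\mathfrak C$ be the model of $\calC$ over $\Z$ given in \cite[\S7]{FPS}. It is smooth away from $3701$, which divides the discriminant once, so it is regular with integral fibers. Let $\mathfrak Y$ be the scheme $\Phi_5=0$ over $\Z[1/2]$.

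Let $\Delta$ be a divisor on $X$ over $\Q$ with $\pi_*\Delta=\divisor h$. We will show that $h$, suitably scaled, is a norm from $\Q(X)$. We may assume that $\Delta$ avoids $\tilde R$. Scale $h$ so that its divisor on $\mathfrak C$ has no vertical components.

Each odd prime $\mathfrak p$ of $k$ gives a closed point of $\mathfrak Y$ on the closure of $\tilde R$, and this point is fixed by $G$. By \eqref{fixed}, the equation $z^2+c=z$ cuts out $\operatorname{Spec}\Z[1/2,\zeta]$ on $\mathfrak Y$. So $\mathfrak Y$ is regular at the point, and the closure of $\Delta$ has a local equation $f$ there. Then $h=e\prod_i\sigma^if$, where $e$ is a unit at the image point of $\mathfrak C$. Hence
$$h(R)=e(R)f(\tilde R)^5,$$
and $5\mid\ord_{\mathfrak p}h(R)$. For $\mathfrak p=\lambda$, the image point is the $\F_5$-point over $\gamma=1$, which is a simple point of its fiber by Table~\ref{t5}. The completed local ring there is $\Z_5[[1-\gamma]]$, so $e(R)$ is a unit of $\Z_5[\theta]$. Since $2$ is prime in $k$, we can multiply $h$ by a power of $2$ to make all valuations of $h(R)$ divisible by $5$. Lemma~\ref{kummer} then gives $h(R)\in k^{*5}$.

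Consider the cyclic algebra $\mathcal A=(\Q(X)/\Q(\calC),\sigma,h)$. It is unramified at $R$ by what we have just shown, and at the other closed points of $\calC$ because $\divisor h$ is a norm. It is also unramified along the fiber of $\mathfrak C$ at each odd $p$. Indeed, $h$ is a unit there, and $\Phi_5$ is separable over $\F_p(c)$ because its roots have distinct expansions at $c=\infty$ \cite[\S4.2]{DP}. By purity, $\mathcal A$ defines a class in the Brauer group of $\mathfrak C\otimes\Z_p$. That group is zero, as it is for any regular proper flat curve over $\Z_p$ \cite{Gr}.

The class of $\mathcal A$ in $\operatorname{Br}\calC/\operatorname{Br}\Q=H^1(\Q,J)$ is therefore locally trivial at all odd primes. It is trivial at $\infty$ because it is killed by $5$. It is trivial at $2$ by Tate duality, since $J$ has good reduction there and $\#J(\F_2)=19$. So it lies in $\Sha(J/\Q)[5]=0$. Thus $\mathcal A$ is constant. It vanishes at a cusp, where $\pi$ splits completely, so it is trivial. Hence $h$ is the norm of some $f\in\Q(X)$.

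Now $\pi_*(\Delta-\divisor f)=0$, so $\Delta-\divisor f$ lies in $(\sigma-1)\operatorname{Div}X$. We have proved that $\Pic X/(\sigma-1)\Pic X$ embeds in $\Pic\calC\cong\Z^2$. After tensoring with $\Z_5$, the class of $\tilde R$ is part of a basis, because its degree is $4$. The ring $\Z_5[G]$ is local, so by Nakayama's lemma $(\Pic X/\Z\tilde R)\otimes\Z_5$ is a cyclic module over it. This implies the proposition.
\end{proof}

\section{Points of small degree on $C_1(5)$}\label{small}

We now apply Chabauty's method for symmetric powers (compare \cite{Si}) at the prime $2$.

\subsection*{Discs around the cusps}
On $X$ put $z_j=g^{\circ j}(z)$, $y_j=z_{j+1}-z_j$, $s=1/(2z)$ and $Z_j=s(z_j-z)$. Then $Z_0=Z_5=0$ and
\begin{equation}\label{rec}
Z_j^2+Z_j=s(Z_{j+1}-Z_1),\qquad j=1,\dots,4 .
\end{equation}
For each nonzero word $e_1e_2e_3e_4\in\{0,1\}^4$, this system has a unique solution in $\Z[[s]]$ with $Z_j(0)=-e_j$. These are the expansions at the $15$ cusps of $X$, which are thus rational. They parametrize $15$ disjoint $2$-adic discs $|s|<1$. Since $\Phi_5$ has degree $15$ in $c$, every point with $|2z|>1$ lies in one of the discs.

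\begin{lemma}\label{discs}
Every point of $X$ of degree at most $3$ over $\Q_2$ lies in one of the discs. So does every affine point with $(z_0+z_1)(z_1+z_2)=1$.
\end{lemma}

\begin{proof}
Put $\mu=2z$. Since $z_{j+1}-z=(z_j-z)^2+\mu(z_j-z)+y_0$, we can write $\Phi_5$ as an element of $\Z[\mu,y_0]$ that is monic in $y_0$. Suppose that $\mu$ is integral, so that $y_0$ is too. Let $\rho$ be the $\F_2$-linear map $t\mapsto t^2+\mu t$ of the residue field, and let $P(t)=t^4+t^3+t^2+t+1$. Then $y_j\equiv\rho^j(y_0)$, so $P(\rho)y_0\equiv0$. If $y_0\equiv0$, then $P(\mu)\equiv0$ by \eqref{fixed}. Since $P$ is irreducible over $\F_2$, the residue field has degree at least $4$ whether or not $y_0\equiv0$.

If moreover $(z_0+z_1)(z_1+z_2)=1$, then $y_2=y_0$. As $t^2+1$ is prime to $P$, this gives $y_0\equiv0$. Then $\mu^2\equiv1$ and $P(\mu)\equiv0$, which is impossible.
\end{proof}

\subsection*{Three differentials}
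The differential $\eta=2\,dc/(32z_0z_1z_2z_3z_4-1)$ is $G$-invariant. The form $y_0\eta=2\,dc/(\partial\Phi_5/\partial z)$ is regular on the affine curve, and on each disc
\begin{equation}\label{eta}
\eta=\frac{1-s-2sZ_1+2s^2Z_1'}{\prod_{j=1}^4(1+2Z_j)-s^5}\,s^2\,ds .
\end{equation}
Hence
$$\Omega=(\Omega_1,\Omega_2,\Omega_3)=\sum_{j\bmod5}\zeta^{-j}\,\bigl(y_j,\ y_j^2,\ y_jy_{j+1}-y_{j+3}^2\bigr)\,\eta$$
is a triple of regular differentials with $\sigma^*\Omega=\zeta\Omega$. On each disc, $\Omega=\sum_{n\ge1}\mathbf a_ns^{n-1}ds$ with $\mathbf a_n\in\Z[\zeta]^3$.

Write $\Z[\zeta]/(2)=\F_2(\nu)$, with $\nu^4=\nu+1$ and $\zeta=\nu^3$. Label each cusp by
$$b=\sum_{j=0}^4\zeta^{-j}(e_j+e_{j+1})\in\F_{16}^*,\qquad e_0=e_5=0 .$$
The labels are distinct, and $\sigma$ multiplies them by $\zeta$. The congruence $y_{j+1}\equiv y_j^2+y_j/s$ gives $sy_j\equiv\operatorname{Tr}(\zeta^jbU)$, with the trace to $\F_2$ taken coefficientwise. Here $U=\sum u_ns^n$ with $u_0=1$ and $u_n=\zeta u_{n-1}+u_{n/2}$, the last term being present only for even $n$. Therefore
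$$\Omega\equiv\bigl(bsU(s),\ bU(s^2),\ \nu^4b^6U^{(2)}U^{(4)}\bigr)\frac{1+s}{1+s^5}\,ds\pmod2,$$
where $U^{(m)}=\sum u_n^ms^n$. This gives $\mathbf a_n\equiv(bp_n,bq_n,b^6r_n)$, with
\begin{equation}\label{pqr}
\begin{array}{c||c|c|c|c|c|c}
n&1&2&3&4&6&8\\ \hline
p_n&0&1&\nu^{14}&\nu^6&\nu^{10}&\nu^7\\
q_n&1&1&\nu^3&\nu^3&\nu^8&\nu^{11}\\
r_n&\nu^4&\nu^5&\nu^2&\nu^6&\nu^3&\nu^7
\end{array}
\end{equation}
For $n\le3$ we have $\mathbf a_n+\mathbf a_{2n}\equiv T\mathbf a_n$, where $T$ is the invertible map $(p,q,r)\mapsto(\nu^6p+q,\ \nu^{14}p,\ \nu^4r)$.

Let $E\ne0$ be an effective divisor over $\Q$ that is supported in the discs and contains no cusp. Let $\Lambda(E)$ be the sum of the integrals of $\Omega$ from the centers of the discs to the points of $E$. In each disc, $E$ is given by a polynomial $s^m(1+2^\ell\beta)$ with $\beta\in s^{-1}\Z_2[s^{-1}]$. We use the same $\ell\ge1$ for all discs, and take it as large as possible. Write $\langle\cdot\rangle$ for the linear map that replaces $s^{-n}$ by $\mathbf a_n$ and sums over the discs. Newton's identities give
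\begin{equation}\label{newton}
\Lambda(E)=-\langle\log(1+2^\ell\beta)\rangle .
\end{equation}
If all $m\le3$, then $2^{-\ell}\Lambda(E)$ is congruent modulo $2$ to $T\langle\beta\rangle$ when $\ell=1$, and to $\langle\beta\rangle$ when $\ell\ge2$.

\subsection*{A quartic point}
Let $E_0$ be the divisor on the affine curve cut out by $(z_0+z_1)(z_1+z_2)=1$. By Lemma~\ref{discs}, it consists of the zeros with $s\ne0$ of $s(y_2-y_0)=Z_3-Z_2-Z_1$ in the discs. By \eqref{rec}, the first nonzero coefficient of this series is odd except in three discs.
{\small
$$\begin{array}{c|c|c|c}
\text{word}&b&Z_3-Z_2-Z_1&E_0\bmod8\\ \hline
1101&\nu^{12}&2+s-3s^2+\cdots&s-2\\
0110&\nu^4&-s^2(2+3s+4s^2+\cdots)&s-2\\
1100&\nu^7&2+2s-s^2-4s^3+2s^4-10s^5+\cdots&s^2-2s-2
\end{array}$$}%
So $E_0$ has degree $4$. Explicitly, it is given by
$$2t^4+t^3-4t^2+2t+4=0,\qquad z=\frac{t^2+t-1}{2t},\qquad c=t-z-z^2 .$$
The quartic is irreducible modulo $3$, and $y_0=(1-t)/t\ne0$. This is the promised point of exact period $5$ over a quartic field.

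For $E_0$ we have $\ell=1$, and \eqref{pqr} gives
\begin{equation}\label{line}
\langle\beta\rangle\equiv\nu^7(1,\nu^{14},\nu^7),\qquad\tfrac12\Lambda(E_0)\equiv(1,\nu^6,\nu^3)\pmod2 .
\end{equation}
We need one more digit for the differential $\Psi=\Omega_3-\zeta\Omega_1=\sum\psi_ns^{n-1}ds$. By \eqref{newton}, each of the first two discs contributes $\psi_1+\psi_2+2\psi_4$ to $\frac12\int_{E_0}\Psi$ modulo $4$. The third contributes $\psi_1-\psi_4+2(\psi_2+\psi_3+\psi_8)$. By \eqref{pqr}, the terms with a factor $2$ add up to $2\nu^{12}$. Write $[m_0,\dots,m_4]=\sum m_j\zeta^{-j}$. By \eqref{rec} and \eqref{eta}, the other terms from the three discs are
$$[3,2,1,1,2],\qquad[2,1,2,0,0],\qquad[0,2,0,2,1]\pmod4,$$
with sum $2\nu^{11}$. Since $\nu^{11}+\nu^{12}=1$, we obtain
\begin{equation}\label{digit}
\tfrac12\textstyle\int_{E_0}\Psi\equiv2\pmod4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{second}]
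A counterexample gives a closed point $E$ of the affine curve of degree at most $3$. It lies in the discs, by Lemma~\ref{discs}. Both $\Lambda(E)$ and $\Lambda(E_0)$ are integrals of $\Omega$ over elements of $J_X(\Q)$. Since $\sigma^*\Omega=\zeta\Omega$, Proposition~\ref{cyclic} shows that $\Lambda(E)$ is a multiple of $\Lambda(E_0)$. Let $\ell$ and $\beta$ belong to $E$, and let $(p,q,r)$ be the reduction of $\langle\beta\rangle$. By \eqref{line},
\begin{equation}\label{test}
(q,r)=(\nu^{14}p,\nu^7p)\ \text{ if }\ell=1,\qquad(q,r)=(\nu^6p,\nu^3p)\ \text{ if }\ell\ge2 .
\end{equation}
We divide into cases according to the poles of $\beta$ modulo $2$.

Suppose that they are all simple. Then $p=0$, so $\sum b=\sum b^6=0$ for a set of one, two or three distinct labels. The first equation requires three labels, and then $\sum b^6=(\prod b)^2\ne0$.

Suppose that there is a triple pole. Then \eqref{pqr} gives $p\ne0$ and $q/p\in\{1,\nu^4,\nu^{11}\}$, contrary to \eqref{test}.

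Otherwise $\beta\equiv s^{-2}+es^{-1}$ at a cusp $b$, with $e\in\F_2$, and possibly $\beta\equiv s^{-1}$ at a second cusp $wb$. Put $w=0$ if there is no second pole. Then
$$q/p=1+e+w,\qquad r/p=b^5\nu^4(\nu+e+w^6).$$
The first condition in \eqref{test} determines $w$, and the second determines $b^5$:
$$\begin{array}{c||c|c|c|c}
&\ell=1,\ e=0&\ell=1,\ e=1&\ell\ge2,\ e=0&\ell\ge2,\ e=1\\ \hline
w&\nu^3&\nu^{14}&\nu^{13}&\nu^6\\
b^5&\nu^9&\nu^4&\nu^5&\nu^2
\end{array}$$
Since $b^5\in\{1,\nu^5,\nu^{10}\}$, only the third column is possible.

After applying a power of $\sigma$, we may assume that $b=\nu$ and $wb=\nu^{14}$. These are the words $0011$ and $1111$. So $\beta=\beta_1s^{-1}+\beta_2s^{-2}$ in the first disc and $\beta=\beta_3s^{-1}$ in the second, with $\beta_1$ even and $\beta_2,\beta_3$ odd. By \eqref{line} and \eqref{digit}, there is a $u\equiv1\pmod2$ such that $\Psi-2u\Omega_1$ has integral zero over $E_0$, and hence over $E$. Use primes for coefficients in the second disc. Then \eqref{newton} gives
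$$\beta_1\psi_1+\beta_2\psi_2+\beta_3\psi_1'+2\nu+2^{\ell-1}(\psi_4+\psi_2')\equiv0\pmod4 .$$
From \eqref{rec} and \eqref{eta} we find $\psi_2\equiv[0,3,1,2,1]$ and $\psi_1'\equiv[0,3,3,0,3]$ modulo $4$, with sum $2\nu^4$. Modulo $2$, \eqref{pqr} gives $\psi_1\equiv\nu^{10}$, $\psi_2\equiv\psi_1'\equiv\nu^{13}$ and $\psi_4+\psi_2'\equiv\nu^8$.

Dividing the congruence by $2$, we see that $1+2^{\ell-2}\nu^8$ lies in the $\F_2$-span of $\nu^{10}$ and $\nu^{13}$, which is $\{0,\nu^9,\nu^{10},\nu^{13}\}$. But this element is $\nu^2$ if $\ell=2$, and $1$ if $\ell\ge3$. This contradiction completes the proof.
\end{proof}

\end{document}
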